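\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Pl}{\mathrm{Pl}}

\title{The Uhlenbeck functor as an algebraic stack.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Throughout, $k$ is an algebraically closed field of any characteristic, $S$ is a noetherian $k$-scheme, and $\pi: X\to S$ is smooth and projective, with geometrically connected fibers of dimension $n+1\geq 2$. Our aim is to construct an algebraic stack which parameterizes Uhlenbeck's ideal bundles on the fibers of $\pi$.

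On a surface, an ideal bundle is a pair $(F,\xi)$ formed by a bundle and an effective zero cycle. Baranovsky \cite{Bar} defined families of such pairs. A point of his functor $QBun(r,d)$ is a vector bundle $E$ given away from a relatively finite set, together with an extension of $\det E$ and a multiplicative functor which represents $c_2(F)+\xi$. The functor is ``localized'' along $E$, and the localization has to be ``effective''. He described the points of $QBun(r,d)$ over a field and proved that it is complete. He left open the conjecture that it is an Artin stack (Section 5.3 of \cite{Bar}), a conjecture on principal bundles (Section 6.1), and the extension to higher dimensions (Section 6.2).

Taken literally, the algebraicity conjecture is false.

\begin{theorem}\label{neg}
Let $X$ be a surface over $k$ and $r\geq2$. If $QBun(r,d)$ is nonempty, it is not an algebraic stack locally of finite type. If the stack of vector bundles $Bun(r,d)$ is nonempty, it is not open in $QBun(r,d)$.
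\end{theorem}

\noindent
The second assertion corrects Proposition 7 of \cite{Bar}, whose proof needs a reduced base. The defect is purely infinitesimal, and our main result repairs it. We strengthen effectiveness by asking that all theta functions, evaluated on the restrictions of the bundle to curves, remain regular when the curve moves through the singular set. Such quasibundles will be called \textit{strict}. The definition makes sense in every dimension, and we treat two cases at once.

\begin{itemize}
\item In the \textit{vector case} a ``bundle'' is a vector bundle of rank $r\geq 2$ whose determinant is identified with a fixed line bundle $D$ on $X$. To let $D$ vary, replace $S$ by a smooth atlas of the Picard stack; our definitions commute with flat base change. Here we put $Q=\pi(G)=\mathbb Z$.
\item In the \textit{principal case} a ``bundle'' is an \'etale torsor under a semisimple simply connected group $G$, and $S$ is assumed regular, for instance $S=Spec(k)$. Here $Q$ is the lattice of Weyl-invariant quadratic forms on the cocharacters, and $\pi(G)$ is its dual.
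\end{itemize}

\noindent
Let $\cU(d)$ be the functor of strict quasibundles of degree $d\in\pi(G)$, defined on all noetherian $S$-schemes. Let $\cB$ be the functor of bundles given away from relative codimension two.

\begin{theorem}\label{main}
The functor $\cU(d)$ is an algebraic stack, locally of finite type over $S$, with affine diagonal. It has the following properties.
\begin{enumerate}
\item The forgetful morphism $\cU(d)\to\cB$ is representable by proper schemes.
\item The geometric points of $\cU(d)$ are the pairs $(F,\xi)$, where $F$ is a bundle given away from codimension three, $\xi$ is an effective cycle of codimension two with coefficients in $\pi(G)$, and $\deg c_2(F)+\deg\xi=d$. The bundles on all of $X$ with $\deg c_2=d$ form an open substack.
\item On surfaces, strict quasibundles are effective in the sense of \cite{Bar}, and the converse holds over every reduced scheme. Flat families of torsion free sheaves give strict quasibundles.
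\item A homomorphism $\rho:G\to G'$ induces a morphism $\cU_G(d)\to\cU_{G'}(\rho_*d)$. It is affine of finite type if $\rho$ is a closed embedding.
\item Let $O$ be a discrete valuation ring over $S$ with fraction field $K$. In the vector case every $K$-point of $\cU(d)$ extends to $O$. In the principal case this holds after a finite extension of $K$, provided that $X/S$ is a family of surfaces or that $char(k)$ does not divide the order of the Weyl group.
\end{enumerate}
\end{theorem}

\noindent
In particular, on reduced schemes Baranovsky's own functor is represented by an algebraic stack. Parts (2), (4) and (5) establish, for strict quasibundles, his conjecture on principal bundles with ``closed embedding'' replaced by ``affine morphism''. The remarks at the end of the paper show that this replacement is necessary, and that (5) fails without some restriction on the characteristic.

\bigskip
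\noindent
Section 2 rewrites localized multiplicative functors in terms of complete intersection curves. It also constructs the functor $c_2$ for \'etale $G$-torsors, with the degree property that was missing in \cite{Bar}. In Section 3 we prove Theorem \ref{neg}, introduce strictness and compare the two conditions. Section 4 proves algebraicity without Artin's criteria. We produce canonical sections of a strict quasibundle, show that $\cU(d)\to\cB$ is representable, and obtain an atlas as a retract of a scheme.

\bigskip
\noindent
Let us compare this with earlier work. Projective Uhlenbeck spaces were constructed by Li \cite{Li} and Morgan \cite{Mo}, for principal bundles by Balaji \cite{Bal}, and in higher dimensions by Greb and Toma \cite{GT}. Tajakka \cite{Ta} related the Uhlenbeck space to a good moduli space of Bridgeland semistable objects. These constructions do not give a stack whose objects are the pairs $(F,\xi)$. For framed bundles on the plane, Uhlenbeck spaces were defined through Drinfeld's quasimaps in \cite{FGK} and \cite{BFG}. Strictness is a quasimap condition, and it is inspired by those papers and by Section 4.5 of \cite{Bar}. Bundles given away from codimension three, where no cycles appear, form an Artin stack by \cite{Bar1}, \cite{Bar2}. The description of cycles by multiplicative functors goes back to \cite{De}, \cite{El}, \cite{Bar3}. The idea of defining $c_2$ by the line bundle on the stack of $G$-bundles on a curve was proposed in \cite{Bar}. We adopt it as the definition, in place of the $K_2$-gerbe used there.

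We do not discuss semistability or moduli spaces. We also do not decide whether the nilpotent structure of $\cU(d)$ depends on the polarization fixed below.

\section{Multiplicative functors and localizations}

\subsection{Big open subsets and curves.}

Test schemes $T$ are noetherian $S$-schemes. We fix $\cO(1)$, at least the third power of a relatively very ample bundle, such that $R^i\pi_*\cO(m)=0$ for $i,m\geq1$ and $\bigoplus\pi_*\cO(m)$ is generated in degree one. Thus linear forms separate first order jets at any two points, and the fibers contain no lines. Degrees of cycles are taken with respect to $\cO(1)$.

The lattice $Q$ has a basis $q_\alpha$ of non-negative forms indexed by the simple factors of $G$, and $Q_+$ is the monoid it generates. A cycle with coefficients in $\pi(G)$ is effective if its pairing with each $q_\alpha$ is effective. In the principal case we fix a closed embedding $G\subset SL_r$ and put $D=\cO$. The vector bundle associated to a bundle $P$ is denoted by $E$; in the vector case $E=P$.

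An open subset of a smooth $T$-scheme or stack is \textit{big} if its complement has codimension $\geq2$ in every fiber. We constantly use the Hartogs property: sections of a vector bundle, and hence of an affine morphism, extend uniquely from a big open subset. They are determined by their restriction to a fiberwise dense open subset.

Let $\cB(T)$ be the groupoid of bundles on big open subsets $U\subset X_T$, with isomorphisms defined on big open subsets.

\begin{lemma}\label{aff}
The diagonal of $\cB$ is affine of finite type. So is the morphism $\cB_G\to\cB_{G'}$ induced by a closed embedding $G\subset G'$.
\end{lemma}
\textit{Proof.} Since $G$ and $G'/G$ are affine, it suffices to show the following: if $Y\to U$ is affine of finite type, then its sections over $U_{T'}$ are represented by an affine $T$-scheme of finite type. For $T$ affine, $Y$ is the zero scheme of a polynomial map between the total spaces of two sums of bundles $\cO(m)$, $m\geq1$. The coefficients extend to $X_T$. Hence our functor is the zero scheme of the induced polynomial map between the vector bundles of global sections. $\square$

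\medskip
For $\m=(m_1,\dots,m_n)$ with $m_i\geq1$, put $|\m|=m_1\cdots m_n$, and let $V=V_\m$ be the total space of $\bigoplus\pi_*\cO(m_i)$. We write $\one=(1,\dots,1)$. A point $f=(f_1,\dots,f_n)$ of $V$ has a zero scheme $C_f$. A big $U\subset X_T$ determines two open subsets of $V_T$:
$$
V^U=\{f: C_f \textrm{ is a curve contained in } U\},\qquad
V^*=\{f: C_f \textrm{ is a smooth curve meeting } U\}.
$$

\begin{lemma}\label{bert}
The subset $V^U$ is fiberwise dense and $V^U\cup V^*$ is big. The $f$ for which $C_f$ is not a reduced curve have fiberwise codimension $\geq 4$.
\end{lemma}
\textit{Proof.} Work on a geometric fiber. Passing through a given point imposes $n$ conditions on $f$, while $\dim(X\setminus U)\leq n-1$. So $V^U$ is dense. Having Jacobian of rank $<n$ at a given point of $C_f$ imposes $n+2$ conditions in all, and the conditions at two distinct points are independent. Hence a general $C_f$ through a given point is smooth and meets $U$, which gives the second claim. The triples $(f,x,y)$, with $x\neq y$ singular points of $C_f$ in this sense, have dimension $\dim V-2$. If $C_f$ is not a reduced curve, its pairs $(x,y)$ have dimension $\geq2$. $\square$

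\subsection{The line bundle attached to a curve.}

In the vector case we put, for a flat family of curves $C$,
\begin{equation}\label{lam}
\lambda(E|_C)=\det R\Gamma(C,E)^{-1}\otimes\det R\Gamma(C,\cO^{r-1}\oplus D).
\end{equation}
Recall from \cite{De}, \cite{El} that if a virtual bundle on $C$ has rank zero and trivialized determinant, its determinant of cohomology is canonically unchanged by a twist with a line bundle. If $f_i=f_i'f_i''$, and $f',f''$ are obtained from $f$ by replacing $f_i$ with $f'_i,f''_i$, this gives
\begin{equation}\label{add}
\lambda(E|_{C_f})\simeq\lambda(E|_{C_{f'}})\otimes\lambda(E|_{C_{f''}}).
\end{equation}
These isomorphisms are \textit{coherent}: they are associative and commutative in each argument, and those for different arguments commute.

\begin{prop}\label{lamG}
In the principal case there are line bundles $\lambda^q$, additive in $q\in Q$, on the stack of $G$-bundles on the curves $C_f$, $f\in V^X$. They have coherent isomorphisms \eqref{add}, and they are equivariant under rescaling of the $f_i$ and under the substitutions $f_i\mapsto f_i+gf_j$. These data are functorial in $G$ and reduce to \eqref{lam} for the basic form of $SL_r$.
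\end{prop}
\textit{Proof.} All line bundles will be rigidified along the trivial $G$-bundle. For a smooth curve over a field, such line bundles on $Bun_G$ have no automorphisms and are classified by $Q$, functorially in $G$, with \eqref{lam} as the generator for $SL_r$; see \cite{Fa}, \cite{BH}.

For any projective curve $C$ over an algebraically closed field, $Bun_G(C)$ is smooth and connected. Indeed, bundles lift along nilpotent thickenings with connected spaces of lifts. For reduced $C$, a bundle is a bundle on the normalization with a gluing datum along the conductor, and these data form a homogeneous space of a connected group.

Now let $C\to B$ be a flat family of curves with $B$ regular and integral. Then $Bun_G(C/B)$ is smooth over $B$, so line bundles extend from its generic fiber. Its vertical divisors come from $B$. Therefore restriction to the generic fiber is an equivalence on rigidified line bundles. Taking $B$ to be a component of $V^X$, we get $\lambda^q$. Equivariance and functoriality follow from uniqueness.

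For \eqref{add} we may likewise pass to the generic curve, which is a transversal union $C'\cup C''$ of smooth curves. The map $Bun_G(C)\to Bun_G(C')\times Bun_G(C'')$ is locally a product with a power of $G$. Since $G$ is rational and has trivial Picard group and only constant units, pullback is an equivalence on line bundles. Hence $\lambda^q_C\simeq\lambda_{C'}^{q'}\otimes\lambda_{C''}^{q''}$ uniquely, with $q',q''$ linear in $q$. We have $q'=q''=q$ for the forms of representations. These span a subgroup of finite index, so the equality holds for all $q$. The same argument shows that there are no automorphisms over unions of several curves, which gives coherence. $\square$

\subsection{Virtual quasibundles and the second Chern class.}

\textbf{Definition.} A \textit{virtual quasibundle} of degree $d\in\pi(G)$ over $T$ consists of a bundle $P$ on a big $U\subset X_T$, line bundles $\cN^q$ on $T$, and isomorphisms
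$$
a^q=a^q_\m:\ \lambda^q(P|_{C_f})\to(\cN^q)^{\otimes|\m|}\quad\textrm{over }V_\m^U,
$$
for all $\m$, additive in $q\in Q$. They must satisfy three conditions:

\smallskip
(H) $a^q$ is homogeneous of degree $\langle q,d\rangle|\m|/m_i$ in $f_i$;

(M) $a(f)=a(f')\otimes a(f'')$ under \eqref{add};

(I) $a$ is invariant under $f_i\mapsto f_i+gf_j$, where $i\neq j$ and $\deg g=m_i-m_j$.

\smallskip
\noindent
A morphism is a pair of isomorphisms, of the $P$'s and of the $\cN$'s, which agrees with $a$ after $U$ is shrunk to a smaller big open subset.

\begin{lemma}\label{same}
For vector bundles on surfaces, a virtual quasibundle is the same as a quadruple $(Z,E,N,D)$ of \cite{Bar} with an $E$-localization of $N$, not necessarily effective.
\end{lemma}
\textit{Proof.} Recall that $N$ is a multiplicative functor of degree $d$ from line bundles on $X_T$ to line bundles on $T$, defined after any base change. A localization is a multiplicative system of isomorphisms $\lambda(E|_C)\simeq N(L)$, one for each section of $L$ whose zero scheme is a relative curve $C\subset U$. Restriction to $L=\cO(m)$ gives $(\cN,a)$.

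Conversely, let $\phi,\phi'$ be two such sections of $L$, with curves $C,C'$. Locally on the base choose such a section $\chi$ of some $L^{-1}(m)$. Then $a(\phi'\chi)^{-1}a(\phi\chi)$ gives an isomorphism $\lambda(E|_C)\to\lambda(E|_{C'})$. By (M) these isomorphisms are independent of $\chi$, transitive and multiplicative. They glue the $\lambda(E|_C)$ to a line bundle $N(L)$ for $L$ sufficiently ample. In general put $N(L)=N(L(m))\otimes\cN^{-m}$ for $m\gg0$. Condition (H) says that $N$ has degree $d$. The two constructions are mutually inverse. $\square$

\begin{prop}\label{c2}
Suppose that $U=X_T$, or that $T$ is the spectrum of a field and $X_T\setminus U$ has codimension $\geq3$. Then a bundle $P$ on $U$ has a structure $(\cN,a^P)$ of a virtual quasibundle with this $U$, unique up to a unique isomorphism. Its degree is a locally constant function $\deg c_2(P):T\to\pi(G)$.
\end{prop}
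\textit{Proof.} The bundle $\lambda^q(P)$ descends to $Y=V^U_\m/\mathbb G_m^n$, which is big in a product of $n$ projective bundles. We claim that it has the form $\cN_\m\boxtimes\cO(\mathbf d_\m)$. Over a field this is clear. If $U=X_T$, twist it so that it is trivial on a fiber $Y_t$. By Lemma \ref{bert} we have $H^1(Y_t,\cO)=0$, so its scheme of sections (see the proof of Lemma \ref{aff}) is smooth over $T$ at the points above $t$. This is a linear scheme, so a trivializing section lifts to a neighborhood of $t$. The same holds for the dual bundle. The product of the two lifts is a function on $T$ which is invertible at $t$, and the claim follows.

Functions on big open subsets of products of projective bundles come from $T$. Hence \eqref{add} gives coherent isomorphisms $\cN_\m\simeq\cN_{\m'}\otimes\cN_{\m''}$, and so $\cN_\m\simeq\cN_\one^{\otimes|\m|}$. This defines $a$ satisfying (M). Property (H) follows from (M) and the symmetry in $f_1,\dots,f_n$. The ratio of the two sides of (I) is a polynomial in $(f,g)$. It is invariant under $f\mapsto cf$ and under $(f_i,g)\mapsto(cf_i,cg)$, so it is constant, and it equals $1$ at $g=0$. Finally, two structures differ by homogeneous invertible polynomials, that is by constants, and by (M) these have the form $c^{|\m|}$. $\square$

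\medskip
By Grothendieck--Riemann--Roch, the degree of a vector bundle is the usual degree of $c_2(E)$. By functoriality this also identifies the degree in the principal case.

\subsection{Relation to cycles.}

A bundle on the punctured spectrum of a two-dimensional regular local ring extends over the closed point, because reflexive modules are free and the reduction to $G$ extends by Hartogs. So over a field every bundle on a big open subset has a maximal extension $F$, given away from codimension three.

Let $T$ be the spectrum of an algebraically closed field and $Y\subset X_T$ a subvariety of codimension two. The hypersurface $\{f:C_f\cap Y\neq\emptyset\}$ has an irreducible equation $\Res_Y$, the resultant, cf.\ \cite{GKZ}. Suitably normalized, these polynomials satisfy (H), (M), (I) with $d=\deg Y$. We define $\Res_\xi$ for a cycle $\xi$ by multiplicativity.

\begin{lemma}\label{chow}
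(a) A virtual quasibundle over an algebraically closed field is isomorphic to $(F,\Res_\xi\cdot a^F)$ for a unique cycle $\xi$ with coefficients in $\pi(G)$.

(b) Nonzero polynomials $R_\m$ on $V_\m$ which satisfy (H), (M), (I) have the form $c^{|\m|}\Res_\xi$ with $\xi$ effective.
\end{lemma}
\textit{Proof.} (a) The ratio $a/a^F$ is a unit on $V^U$. So it is a constant times a product of powers of the $\Res_Y$ with $Y\subset X\setminus U$. By (M) the exponents do not depend on $\m$ and the constants are $c^{|\m|}$.

(b) This is a variant of Cayley's characterization of Chow forms. Fix all arguments but one, and suppose that $R(h)\neq0$ for a linear form $h$ in the remaining argument. Then $f/h^m\mapsto R(f)/R(h)^m$ is a homogeneous multiplicative polynomial law on the ring of functions on $\{h\neq0\}$. It is therefore a product of evaluations at points, cf.\ \cite{Ry}. In particular, up to the factors $R(h)^m$ it is determined by its values on linear forms. Changing one $m_i$ at a time, we see that it suffices to prove $R_\one=c\,\Res_\xi$.

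Let $\mathcal H$ be a component of $\{R_\one=0\}$. By (I) it is stable under $SL_n$. Hence at a general $f\in\mathcal H$ all components of the conormal vector $(\nu_1,\dots,\nu_n)$ are nonzero. By the previous paragraph, $\nu_i$ is proportional to evaluation at a point $z_i$ with $f_i(z_i)=0$. Moreover $f$ stays in $\mathcal H$, with the same $z_i$, when $f_i$ is replaced by a general linear form vanishing at $z_i$. By $SL_n$-invariance a general linear combination of the $\nu_i$ is again an evaluation. Since $X$ contains no lines, all the $z_i$ are equal to one point $z$. Moving the $f_i$ one at a time, we find that $\mathcal H$ contains every $f$ vanishing at $z$. Thus $\mathcal H=\{f:C_f\cap Y\neq\emptyset\}$ for some subvariety $Y$. As $\mathcal H$ is a hypersurface, $\dim Y=n-1$. $\square$

\medskip
We write $(F_t,\xi_t)$ for the pair defined by a virtual quasibundle at a geometric point $t$ of its base.

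\section{Effectiveness conditions}

\subsection{Effective localizations.}

In this subsection and the next we consider vector bundles on surfaces. Let $M$ be a line bundle on $X_T$, and let $\psi:\cO^{r-1}\to E\otimes M$ have maximal rank on a big open subset $U_\psi$. The complex
$$
K_\psi:\quad (M^{-1})^{\oplus(r-1)}\to E\to D\otimes M^{r-1},
$$
placed in degrees $-2,-1,0$, is exact on $U_\psi$. We have $\det R\Gamma(C_f,K_\psi)=\lambda(E|_{C_f})\otimes\cM$, where $\cM$ is a line bundle on $V^X$ not involving $E$. It is the twist of Section 4.2 in \cite{Bar}. Exactness gives a trivialization $\delta_\psi$ of this determinant over $V^{U_\psi}$, and so a localization of the twisted functor along the trivial bundle. Baranovsky calls $a$ \textit{effective} if, after every base change and for every $\psi$ with $M$ relatively ample, this localized functor is the norm functor of a family of effective zero cycles.

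\begin{lemma}\label{eff}
The localization is effective if and only if all these $a(\delta_\psi)$ extend to regular sections on $V^X_m$, for all $m$.
\end{lemma}
\textit{Proof.} For a family of effective cycles the trivialization is the norm of $f$, which is a polynomial. Conversely, let $R_m=a_m(\delta_\psi)$ be polynomials. Locally on the base choose a linear form $h$ with no zeros on $X\setminus U_\psi$. Then $f/h^m\mapsto R_m(f)/R_1(h)^m$ is a homogeneous multiplicative polynomial law. This is the same as a family of effective zero cycles on $\{h\neq0\}$, cf.\ \cite{Ry}, \cite{Bar3}. Its norms are the $R_m$, so it is supported in $X\setminus U_\psi$. The argument of Lemma \ref{same} identifies the two localized functors. $\square$

\medskip
We will use the following description of $\delta_\psi$. Let $C$ be a family of smooth curves over a local ring, let $E$ be a vector bundle on all of $C$, and let $\psi$ have maximal rank generically on the closed fiber. Denote by $Z_\psi$ the zero scheme of its maximal minors. Then $R\Gamma(C,K_\psi)$ is represented by a square matrix in degrees $-1,0$, with cokernel isomorphic to $\Gamma(\cO_{Z_\psi})$. Hence
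\begin{equation}\label{fit}
\delta_\psi\textrm{ is regular and generates the Fitting ideal of }\Gamma(\cO_{Z_\psi}).
\end{equation}

\subsection{Effectiveness is too weak.}

We now prove Theorem \ref{neg}. The idea is that a deformation with a pole of order about $b$ forces every $\psi$ to vanish to order $b$. This creates a cycle of degree about $b^2$, which absorbs the pole.

\medskip
\noindent
\textit{Step 1: the deformation.} Let $F$ be a vector bundle on $X$, trivialized near a point $x$ with local coordinates $u,v$. Put $p_1=u^b$, $p_2=v^b$ and $I=(p_1,p_2)$. Consider the exact sequence
$$
H^1(X\setminus x,\mathfrak{sl}(F))\to H^2_x(\mathfrak{sl}(F))\to H^2(X,\mathfrak{sl}(F)).
$$
For $b\gg0$ the classes $J/p_1p_2$ with $J\in\mathfrak{sl}_r(\cO_x)$ and $J(x)=0$ span the image of the second map. There are invertible traceless matrices, for instance cyclic permutations. So we can choose $J$ with $J(x)$ invertible such that $J/p_1p_2$ comes from $H^1$. We get a deformation $E$ of $F|_{X\setminus x}$ over $k[\epsilon]$, with constant determinant and with transition matrix $1+\epsilon J/p_1p_2$ near $x$. We take $b\geq4$, so that
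$$
c:=\dim_k\cO_x/I^{r-1}=\textstyle\binom r2b^2\geq4b.
$$

Let $A$ be a local $k[\epsilon]$-algebra, and let $\mathfrak a\subset A$ be the annihilator of $\epsilon$. A section of $E_A$ near $x$ is a pair of vectors $\psi_1=(1+\epsilon J/p_1p_2)\psi_2$, with $\psi_i$ regular where $p_i\neq0$. Modulo $\epsilon$ both equal a regular vector $\psi_0$. The relation can be solved exactly when $J\psi_0$, or equivalently $\psi_0$, has entries in $I+\mathfrak a$. Since $\epsilon\in\mathfrak a$, the sections are
\begin{equation}\label{sec}
\psi_1=p_1y_1+p_2y_2+y_0+\epsilon Jy_2/p_1,\qquad
\psi_2=p_1y_1+p_2y_2+y_0-\epsilon Jy_1/p_2,
\end{equation}
where $y_0,y_1,y_2$ are regular and $y_0\equiv0$ modulo $\mathfrak a$.

\medskip
\noindent
\textit{Step 2: the localization.} By \eqref{sec} the direct image of $E$ is an extension of $IF$ by $F$. For $M^0$ sufficiently ample choose a general $\psi^0:\cO^{r-1}\to E\otimes M^0$. Its degeneracy scheme $Z^0$ in $X\setminus x$ is finite, and hence flat over $k[\epsilon]$. Write $\psi^0$ as in \eqref{sec}, now with $r\times(r-1)$ matrices $y_i$. The maximal minors of $p_1y_1(x)+p_2y_2(x)$ are a basis for the forms of degree $r-1$ in $p_1,p_2$. Indeed, this is an open condition, and it holds for the bidiagonal matrix with diagonals $p_1$ and $p_2$.

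Define $(\cN,a)$ by declaring that the localized functor attached to $\psi^0$ is the norm functor of $c[x]+[Z^0]$. Thus
$$
a(\delta_{\psi^0})=f(x)^c\,\mathrm{Nm}_{Z^0}(f).
$$
By \eqref{fit}, $a$ extends to an isomorphism over the smooth curves avoiding $x$. Modulo $\epsilon$ it extends to an isomorphism over all smooth curves. So the closed fiber is $(F,a^F)$.

\medskip
\noindent
\textit{Step 3: effectiveness.} We check that $a(\delta_\psi)$ is regular for every base change $T$ and all $M,\psi$. By the Krull intersection theorem, applied to the polar part, we may take $T=Spec(A)$ with $A$ local artinian. It suffices to look at points of codimension one in $V_A$. By Lemma \ref{bert} and \eqref{fit}, the only one in doubt is the generic point of the hyperplane $s:=f(x)=0$.

Let $\Lambda$ be the local ring at that point. Put $\epsilon'=\epsilon s^{-4b}$ and
$$
\Lambda'=\Lambda+\epsilon'\Lambda\subset\Lambda[1/s].
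$$
On the curve $C$ over $\Lambda'$ we have $s\in(u,v)$ near $x$, so $s^{2b}=p_1g_1+p_2g_2$ for some $g_1,g_2$. Change frames by
$$
\psi'=(1-\epsilon's^{2b}Jg_2/p_1)\psi_1=(1+\epsilon's^{2b}Jg_1/p_2)\psi_2 .
$$
This extends $E$ to a vector bundle $E'$ on all of $C$, and \eqref{sec} becomes
$$
\psi'=p_1y_1+p_2y_2+y_0+\epsilon's^{2b}J(g_1y_2-g_2y_1).
$$
The module $\Gamma(\cO_C/I^{r-1})$ is the cokernel of multiplication by $f$ on $\Lambda'\otimes\cO_x/I^{r-1}$, so its Fitting ideal is $(s^c)$.

For $\psi^0$, the last two terms of $\psi'$ have entries in $\epsilon'I$. By Nakayama's lemma the minors generate $I^{r-1}$, so $\delta_{\psi^0}$ is $s^c$ times a generator. By the definition of $a$, it follows that $a$ maps $\lambda(E')$ isomorphically onto $\cN^m\otimes\Lambda'$. For an arbitrary $\psi$ the minors lie in $I^{r-1}$ modulo $\mathfrak a$. After trivializing the line bundles, \eqref{fit} therefore gives
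$$
a(\delta_\psi)\in s^c\Lambda'+\mathfrak a\Lambda'\subset\Lambda.
$$
The last inclusion holds because $c\geq4b$ and $\mathfrak a\epsilon'=0$. So $a$ is effective.

\medskip
\noindent
\textit{Step 4: conclusion.} Our family has its closed point in $Bun(r,d)$, with $d=c_2(F)$. It is not a family of bundles, because $J/p_1p_2\neq0$ in $H^2_x$. Hence $Bun(r,d)$ is not open. Adding a constant effective cycle, we get similar deformations of any $k$-point $(F,\xi)$ of any $QBun(r,d)$. For an algebraic stack locally of finite type, the first order deformations would form a finite dimensional vector space mapping linearly to $H^2_x(End(F))$. Its image would be killed by a fixed power of $(u,v)$. But the image contains $J/u^bv^b$ with $J(x)$ invertible and $b$ arbitrarily large. $\square$

\subsection{Theta functions and strict quasibundles.}

We return to the general setting. For given $\m$, let $B_\nu$ be the $S$-scheme of pairs $(f,\Delta)$, where $C_f$ is a smooth curve and $\Delta\subset C_f$ is an effective divisor of degree $\nu$. Let $\cY_\nu\to B_\nu$ be the smooth stack of bundles on $C_f$ with a trivialization $\tau$ on $\Delta$. A \textit{theta function of level} $q\in Q_+$ is a section of $\lambda^q$ over the preimage in $\cY_\nu$ of an open subset of $B_\nu$.

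Every quasi-compact open substack of the stack of bundles on a family of smooth curves lies in a big quasi-compact one. This is the standard codimension estimate for bundles of large instability, cf.\ \cite{FV}. Theta functions can be computed on such a big substack, so they form a quasi-coherent sheaf $\Theta^q$ on $B_\nu$.

Here is the basic example. Let $K=[K^0\to K^1]$ be a complex of vector bundles of Euler characteristic $N\geq0$, with a map to a vector bundle $\cJ$. The top exterior power of $K^0\to K^1\oplus\cJ$ has a component
$$
\Pl:\det K\to\Lambda^N\cJ,
$$
which depends only on the map in the derived category. Where $H^1(K)=0$, it is the top exterior power of $H^0(K)\to\cJ$. Take $K=R\Gamma(C_f,E(\ell))$ and $\cJ=\Gamma(\Delta,E(\ell))$. Then $\det K^{-1}=\lambda(E)\otimes\cM_\ell$, with $\cM_\ell$ independent of $E$. So the \textit{Pl\"ucker coordinates}, that is the components of $\Pl$ in the trivialization $\tau$, are theta functions.

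\begin{lemma}\label{ample}
Let $\mathcal K$ be a quasi-compact open substack of the stack of bundles on the smooth curves $C_f$. For $\nu\gg0$, and then for all $j\gg0$, the theta functions generate $\lambda^{jq_\alpha}$ on the preimage $\cY'\subset\cY_\nu$ of $\mathcal K$.
\end{lemma}
\textit{Proof.} This is the usual argument with level structures. We may replace $G$ by a simple factor, assume that $\mathcal K$ is big, and work over a small affine open subset of $B_\nu$. Choose $\ell$ so that on $\mathcal K$ the bundles $E(\ell)$ are globally generated and have no $H^1$. Choose $\nu$ so that $H^0(E(\ell))\to\cJ$ is injective. Then the Pl\"ucker coordinates $\theta$ have no common zero on $\cY'$.

On $\cY'_\theta=\{\theta\neq0\}$ the space $H^0(E(\ell))$ has a distinguished basis. So $\cY'_\theta$ maps to the scheme of locally free quotients of $\cO_C^N$ with determinant identified with $D(r\ell)$. That scheme is quasi-affine, being open in the scheme of tuples of sections of $D(r\ell)$ which satisfy the Pl\"ucker relations. The reductions to $G$ with a trivialization $\tau$ form an affine scheme over it, in which $\cY'_\theta$ is locally closed. Thus each $\cY'_\theta$ is quasi-affine, and $\lambda^{q_\alpha}$ is ample on $\cY'$. Its high powers are generated by sections, and these extend to $\cY_\nu$ by Hartogs. $\square$

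\medskip
Let $P$ be a bundle on a big $U\subset X_T$. Let $W$ be the $T$-scheme of triples $(f,\Delta,\tau)$, where $(f,\Delta)\in B_\nu$, $\Delta\subset U$ and $\tau$ trivializes $P|_\Delta$. For $\nu\geq1$ the map $W\to V^*$ is smooth and surjective, with geometrically irreducible fibers. The preimage $W^\circ$ of $V^U$ maps to $\cY_\nu$. So a theta function $\sigma$ gives a section $\sigma(P)$ of $\lambda^q(P)$ on $W^\circ$.

\medskip
\noindent
\textbf{Definition.} Let $\beta$ be a morphism over $V^U$ from $\lambda^q(P)$ to a line bundle pulled back from $T$. We call $\beta$ \textit{theta-regular} if $\beta(\sigma(P))$ extends from $W^\circ$ to $W$, over the domain of $\sigma$, for all $\nu\geq1$ and all theta functions $\sigma$ of level $q$. A \textit{strict quasibundle} is a virtual quasibundle for which $a^q_\m$ is theta-regular for all $\m$ and all $q\in Q_+$. The strict quasibundles of degree $d$ form $\cU(d)$.

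\medskip
Shrinking $U$ replaces $W$ by a big open subset, so the condition does not depend on $U$. It is preserved by base change. It is also preserved by extension of the structure group and by passing to $E$, since theta functions pull back to theta functions.

\begin{lemma}\label{closed}
There is a closed subscheme $T_0\subset T$ such that $\beta_{T'}$ is theta-regular if and only if $T'\to T$ factors through $T_0$.
\end{lemma}
\textit{Proof.} The question is local on $T$. By Lemma \ref{bert} and prime avoidance we can choose a homogeneous polynomial $g$ on $V_T$ such that $\{g\neq0\}\subset V^U$ and $\{g\neq0\}\cup V^*$ is big, with $g$ nonzero on every fiber. (Choose it for one fiber and use semicontinuity.) For a coherent subsheaf $\Theta'\subset\Theta^q$, the polar parts of the $\beta(\sigma(P))$ give a map $\Theta'_W\to\cO_W/g^e$ for some $e$. Theta-regularity means that all these maps vanish.

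By \cite{RG}, I.4.1.1, the vanishing of a map into a coherent sheaf which is flat and pure over $T$ is represented by a closed subscheme. The sheaf $\cO_W/g^e$ is flat, with Cohen--Macaulay fibers. Purity therefore means the following: for $T$ local henselian, each generic point $\zeta$ of a fiber of $\{g=0\}\subset W$ specializes into the closed fiber.

The image $\eta$ of $\zeta$ is a generic point of a fiber of the cone $\{g=0\}\subset V_T$. By semicontinuity of fiber dimension, $\eta$ specializes to a generic point $\eta_0$ of the closed fiber of this cone. By the choice of $g$ we have $\eta_0\in V^*$, so there is a point $\zeta_0\in W$ above it. By flatness, $\zeta_0$ is a specialization of a point above $\eta$. The fiber above $\eta$ is irreducible with generic point $\zeta$, so $\zeta_0$ is a specialization of $\zeta$. $\square$

\begin{prop}\label{red}
A virtual quasibundle over a reduced scheme is strict if and only if all the cycles $\xi_t$ are effective.
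\end{prop}
\textit{Proof.} By Lemma \ref{closed} we may work over an algebraically closed field. Then $a=\Res_\xi\cdot a^F$, and $a^F(\sigma(F))$ is regular by Hartogs. So effectiveness of $\xi$ implies strictness. Conversely, at the generic point of $\{\Res_Y=0\}$ the curve is smooth and lies in the domain of $F$. By Lemma \ref{ample}, for every large $j$ some $\sigma(F)$ of level $jq_\alpha$ is nonzero above that point. Hence theta-regularity of $a^{jq_\alpha}$ excludes a pole of $(a/a^F)^{q_\alpha}$ there. $\square$

\medskip
The next lemma bounds the poles of a strict localization in terms of the bundle alone. Put $\Sigma_j=\{jq_\alpha,(j+1)q_\alpha\}_\alpha$; this set generates $Q$.

\begin{lemma}\label{den}
Let $T$ be affine, let $P$ be a bundle on a big $U\subset X_T$, and fix $\m$. There is a $j$ and, for each $q\in\Sigma_j$, a finite set of multihomogeneous sections $s$ generating $\lambda^q(P)$ on $V^U$, with the following property. For any $T'\to T$ and any strict quasibundle with underlying bundle $P_{T'}$, the sections $a^q(s)$ are polynomials on $V_{T'}$.
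\end{lemma}
\textit{Proof.} Since $V^U$ is noetherian, Lemma \ref{ample} gives $\nu$ and $j$ such that the $\sigma(P)$ generate $\lambda^q(P)$ on $W^\circ$ for $q\in\Sigma_j$. Let $s'$ be a multihomogeneous section on $V^U$, and $g$ a multihomogeneous polynomial vanishing outside $V^U$. Take a finite cover of $W$ by affine open subsets lying over affine open subsets of $B_\nu$. For $e\gg0$ the section $s=g^es'$ is, on each of them, a linear combination of the $\sigma(P)$ with regular coefficients. Then $a^q(s)$ is regular on the sets $V^U$ and $V^*$ of the quasibundle over $T'$, and hence everywhere by Lemma \ref{bert}. As $V^U$ is quasi-affine, finitely many such $s$ generate $\lambda^q(P)$. $\square$

\subsection{Comparison of the two conditions.}

We prove part (3) of Theorem \ref{main}. In \cite{Bar} a principal quasibundle is called effective if all the induced vector quasibundles are. In view of Proposition \ref{red}, it is enough to treat the vector case.

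Let $(E,\cN,a)$ be strict, let $\psi$ be as in Section 3.1, and replace $U$ by $U_\psi$. The three terms of $K_\psi(\ell)$ have Pl\"ucker maps $\Pl',\Pl,\Pl''$, with targets $\Lambda^{N'}\cJ'$, $\Lambda^N\cJ$, $\Lambda^{N''}\cJ''$. Choose $\ell$, and then $\nu$, so large that $\Pl'$ and $\Pl''$ vanish nowhere on $W$. The sequence $0\to\cJ'\to\cJ\to\cJ''\to0$ is exact on $W$; split it locally. On $W^\circ$ the component of $\Pl$ in $\Lambda^{N'}\cJ'\otimes\Lambda^{N''}\cJ''$ is $\pm\delta_\psi\otimes\Pl'\otimes\Pl''$. Since $a(\Pl)$ is regular on $W$, so is $a(\delta_\psi)$. By Lemmas \ref{bert} and \ref{eff}, $a$ is effective.

If $a$ is effective, then each $\xi_t$ is effective, as one sees by taking $\psi$ of maximal rank along its support. Over a reduced base $a$ is then strict, by Proposition \ref{red}.

Finally, let $\mathcal E$ be a flat family of torsion free sheaves, with the functor of Section 5.4 in \cite{Bar}. Its restrictions to the curves $C_f$ are flat over $V^X$, and $a$ extends to an isomorphism $\lambda(\mathcal E|_{C_f})\simeq\cN^m$ on all of $V^X$. So $W$ maps to the stack of coherent sheaves of rank $r$ and determinant $D$ on $C_f$, trivialized on $\Delta$. This stack is smooth over $B_\nu$, and the sheaves with torsion have codimension $r\geq2$ in it. Hence theta functions extend to it, and $a$ is strict. $\square$

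\section{The Uhlenbeck stack}

For a geometric point $t$ of $\cU(d)$, let $Z_t\subset X_t$ be the union of the support $|\xi_t|$ and the set where $F_t$ is not defined.

\subsection{Canonical sections.}

Theorem \ref{neg} came from a shortage of sections of $E$. Strictness supplies them, by a version of Cramer's rule.

\begin{lemma}\label{cramer}
Let $t$ be a geometric point of $\cU(d)$ and $z\in X_t\setminus Z_t$. After an \'etale base change of $S$, there are integers $\nu,m,e$ and a section $x$ of $X\to S$ with $x(t)\notin Z_t$, such that the following holds. Every strict quasibundle with $x\subset U$, with $\cN$ trivialized and with $E$ trivialized on the $\nu$-th neighborhood of $x$, carries a morphism
$$
u:\cO^e\to E(m)
$$
on $U$. It is compatible with isomorphisms and base change, and for the quasibundle $t$ it is surjective at $z$. The point $x(t)$ can be taken in any given dense open subset of $X_t$.
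\end{lemma}
\textit{Proof.} Passing to $E$, we may assume that we are in the vector case. Consider the triples $(f,x',z')$ with $f\in V^X_\one$, where $x'\neq z'$ are points of $C_f\cap U$ and $C_f$ is smooth at $x'$. They form a scheme which is smooth over $T$ and flat over $V_T$. Put $\cJ=\Gamma(\nu x',E(\ell))$. The Pl\"ucker map of $R\Gamma(C_f,E(\ell))\to\cJ\oplus E(\ell)_{z'}$ has a component
$$
\kappa\in\lambda(E)\otimes\cM_\ell\otimes\Lambda^{N-1}\cJ\otimes E(\ell)_{z'},
$$
defined over $V^U$. By strictness, applied with $\Delta=\nu x'+z'$, the section $a(\kappa)$ is also regular over $V^*$. By Lemma \ref{bert} it is regular on the whole scheme of triples.

Choose linear forms $y_0,\dots,y_n$ whose common zero scheme is \'etale over $S$, and a section $x$ of that scheme. They define a rational map $\varphi:X\dashrightarrow\mathbb P^n_S$. For $p\in\mathbb P^n$, the combinations of the $y_i$ vanishing at $p$ cut out a curve $C_p$, which contains $x$ and is smooth there. We require that $\varphi$ is defined at $z$, that $C_{\varphi(z)}$ avoids $Z_t$, and that $x(t)$ lies in the given open subset. These are nonempty open conditions on the fiber at $t$ of the smooth $S$-scheme of all $(x,y)$. So they can be met by a section \'etale locally on $S$, and we take $S$ affine.

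By (H) and (I), $a_\one$ transforms under $GL_n$ by the $d$-th power of the determinant. So we can pull $a(\kappa)$ back along $z'\mapsto(C_{\varphi(z')},x,z')$. The trivialization of $E$ near $x$ identifies $\cJ$ with a fixed vector bundle on $\mathbb P^n_S$. We get a section of $\varphi^*\mathcal G\otimes E(\ell)$, where $\mathcal G=\cO(d)\otimes\cM_\ell\otimes\Lambda^{N-1}\cJ$ does not depend on the quasibundle. A surjection $\cO(\ell-m)^e\to\mathcal G^\vee$ now gives $u$, and $u$ extends over the base points by Hartogs.

Choose $\ell$ and $\nu$ so that, for the quasibundle $t$ and on the curve $C_{\varphi(z)}$, the bundle $E(\ell)$ is globally generated, $H^1=0$, and $H^0\to\cJ$ is injective. There $a$ is an isomorphism, and $\kappa$ is the composition
$$
\Lambda^NH^0\to\Lambda^{N-1}H^0\otimes H^0\to\Lambda^{N-1}\cJ\otimes E(\ell)_z .
$$
Its contractions with $(\Lambda^{N-1}\cJ)^\vee$ give the values at $z$ of all sections in $H^0$. So $u$ is surjective at $z$. $\square$

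\subsection{The singular set.}

\begin{lemma}\label{supp}
Let $P$ be a bundle on a big $U\subset X_T$, and let the isomorphisms $a_\m$ be given only over fiberwise dense open subsets of $V_\m^U$. Assume that at every geometric point $a=\Res_{\xi_t}\cdot a^{F_t}$ with $\xi_t$ effective. Assume also that for each $\m$ there is a $j\geq1$ such that $a^q_\m$ is regular on $V_\m^U$ for $q\in\Sigma_j$. Then $U'=U\setminus\bigcup_t|\xi_t|$ is a big open subset, and $a$ extends to an isomorphism over $V^{U'}$.
\end{lemma}
\textit{Proof.} The open subset of $V^U$ where all the $a^q$, $q\in\Sigma_j$, are invertible can be computed fiber by fiber. It consists of the $f$ with $C_f\subset U'$. Every point of $U'$ lies on such a curve. The scheme of pairs $(f,z)$ with $z\in C_f$ is a vector bundle over $X_T$, so $U'$ is the image of an open set under an open map. The last assertion holds because $\Sigma_j$ generates $Q$. $\square$

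\begin{prop}\label{sing}
For a strict quasibundle over $T$, the subset $Z=\bigcup_tZ_t$ of $X_T$ is closed, and one can take $U=X_T\setminus Z$.
\end{prop}
\textit{Proof.} Let $z\in X_t\setminus Z_t$. Apply Lemma \ref{cramer} with $x(t)\in U$, working \'etale locally on $T$. Among the sections of $E(m)$ given by $u$, choose $r$ which on the fiber $X_t$ form a basis at $z$. Their exterior product extends to a section of $D(rm)$ on $X_T$, and it is invertible at $z$. So $E$ is trivial on the intersection of $U$ with a neighborhood of $z$. Hence $E$ extends over $z$, and so does $P$ by Hartogs. These extensions are unique, so they descend and glue.

We may thus assume that the domain of $P$ contains $X_T\setminus Z$. Lemma \ref{den} and Proposition \ref{red} give the hypotheses of Lemma \ref{supp} for this domain, and the resulting $U'$ is $X_T\setminus Z$. $\square$

\medskip
This proves part (2) of Theorem \ref{main}. The geometric points are given by Lemma \ref{chow} and Proposition \ref{red}. The condition $Z=\emptyset$ is open, since $Z$ is proper over $T$. By Proposition \ref{c2} the virtual quasibundles with $U=X_T$ are exactly the bundles, and they are strict because $W^\circ=W$.

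\subsection{The fibers of the forgetful morphism.}

\begin{prop}\label{rel}
For a bundle $P$ on a big $U\subset X_T$, the functor $R=T\times_\cB\cU(d)$ is a proper $T$-scheme.
\end{prop}
\textit{Proof.} The pairs $(\cN,a)$ have no automorphisms, so $R$ is a sheaf of sets. We may assume that $T=Spec(A)$ and that the module of linear forms is free, of rank $\mu$. For each $\m$ fix $j$ and the sections $s$ of Lemma \ref{den}. The multidegrees of the polynomials $a^q(s)$ are determined by (H).

\medskip
\noindent
\textit{Step 1: a finite open cover.} Let $h$ be a section of $V^U_\one$ over an open subset of $T$. By Proposition \ref{sing}, the condition $C_h\cap Z=\emptyset$ defines an open subfunctor $R_h$. At each geometric point of $R$, some polynomial $g\prod_\alpha a^{jq_\alpha}(s_\alpha)$ on $V_\one$ is nonzero, where $g$ is one of finitely many equations of $V_T\setminus V^U$. The point lies in $R_h$ whenever this polynomial is nonzero at $h$. Its degree is bounded, so $h$ can be taken from a fixed finite grid of points with coordinates in $k$. Thus finitely many $R_h$ cover $R$.

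We show next that $R_h$ is a scheme of finite type. We may assume that $h$ is defined on $T$ and that the $\lambda^q(P|_{C_h})$ are trivial.

\medskip
\noindent
\textit{Step 2: Taylor series.} Put $h^\m=(h_1^{m_1},\dots,h_n^{m_n})$. By \eqref{add}, $\lambda^q(P)$ is trivialized along this section of $V^U_\m$. Extend the trivialization to its formal neighborhood. For a point of $R_h$, trivialize $\cN$ by $a_\one(h)$. Then $a_\m^{q_\alpha}$ has a Taylor series $\chi^\alpha_\m$ at $h^\m$, with constant term $1$. Over a noetherian base, a section of a line bundle on an open subset of $V$ containing $h^\m$ is determined by its Taylor series. So these series determine the point of $R_h$.

All collections of power series with constant term $1$ form an affine $T$-scheme of infinite type. Let $R'=Spec(B)$ be its closed subscheme on which (M) and (I) hold as identities of power series, and each $a^q(s)$ is a polynomial of the prescribed multidegree. Then $R_h\subset R'$. In our trivializations, (M) says that $\chi_\m(f)$ and $\chi_{\m'}(f')\chi_{\m''}(f'')$ differ by a fixed invertible series with coefficients in $A$.

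\medskip
\noindent
\textit{Step 3: $R'$ is of finite type.} Let $B_0\subset B$ be the $A$-subalgebra generated by the coefficients of the polynomials $a_\m^q(s)$ with all $m_i\leq\mu$. It is finitely generated. It contains the coefficients of $\chi_\m^\alpha$ for these $\m$, because the $s$ generate $\lambda^q$ and $\chi=\chi^{j+1}/\chi^j$. We claim that $B_0=B$. We remove the bound on one $m_i$ at a time, treating the other arguments as additional formal variables. So we may assume that $n=1$, and we drop $\alpha$.

Let $x_1,\dots,x_\mu$ be a basis of the linear forms, divided by $h$. Let $y$ be a power series in some formal variables, with constant term $1$, whose coefficients are polynomials in the $x_i$. After any truncation, $yh^m$ is a form of degree $m$ for $m\gg0$. By (M), the value $\chi(y):=\chi_m(yh^m)$ is independent of $m$ and multiplicative in $y$, up to units with coefficients in $B_0$. Call $y$ \textit{good} if $\chi(y)$ has coefficients in $B_0$ for all truncations. The good series form a group which is closed under infinite products.

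The polynomials $\phi=\prod_i(1-w_ix_i)$ and $\phi-v$ have degree $\leq\mu$ in $x$, so they are good. Hence so is their ratio
$$
1-v\sum_{\gamma\in\mathbb N^\mu}w^\gamma x^\gamma=\prod_\gamma(1-vw^\gamma x^\gamma)\cdot\prod_{i\geq2,\ \gamma}(1-v^iw^\gamma x^\gamma)^{e_{i,\gamma}},
$$
where the $e_{i,\gamma}$ are suitable integers. Suppose that every $1-vx^\gamma$ is good modulo $v^\nu$, as is the case for $\nu=1$. Let $c_\gamma\in B/B_0$ be the coefficient of $v^\nu$ in $\chi(1-vx^\gamma)$. Apply $\chi$ to the displayed product. Modulo $B_0$, the coefficient of $v^\nu$ is $\sum_\gamma c_\gamma w^{\nu\gamma}$, so all the $c_\gamma$ vanish. By induction every $1-vx^\gamma$ is good.

The universal series $1+\sum_\gamma v_\gamma x^\gamma$, with $|\gamma|\leq m$, is an infinite product of integer powers of factors $1-vx^{\gamma'}$, where $v$ is a monomial in the $v_\gamma$. So it is good. This means that all coefficients of $\chi_m$ lie in $B_0$, as claimed.

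\medskip
\noindent
\textit{Step 4: $R_h$ is closed in $R'$.} We now know that $R'$ is noetherian. For $q\in\Sigma_j$, the polynomials $a^q(s)$ satisfy $a^q(s)s'=a^q(s')s$, since this holds for Taylor series. So they define a morphism $a^q:\lambda^q(P)\to\cO$ on all of $V^U$ over $R'$. Taking ratios, we get isomorphisms $a_\m$ near $h^\m$ with the prescribed Taylor series. They satisfy (H), (M) and (I).

By Lemma \ref{closed}, there is a closed subscheme $R''\subset R'$ defined by theta-regularity of all positive powers of the $a^q$, $q\in\Sigma_j$. It contains $R_h$. At a geometric point $t$ of $R''$, the ratios $(a/a^{F_t})^{q_\alpha}$ have no poles on $V^U$. They have none elsewhere, by the proof of Proposition \ref{red}. By Lemma \ref{chow}(b) they are resultants of effective cycles. Lemma \ref{supp} now shows that $a$ is a virtual quasibundle over $R''$. The subfunctor $R_h$ is the locus where it is strict, and this is closed by Lemma \ref{closed}.

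\medskip
\noindent
\textit{Step 5: properness.} Let $O$ be a discrete valuation ring over $T$, with fraction field $K$, and let $(\cN,a)\in R(K)$. Remove from $U_O$ the closure of $Z\subset X_K$; the result, again called $U$, is big. Each $V^U_\m$ is smooth over $O$, with irreducible closed fiber. Once $\cN$ is extended to $O$, the isomorphism $a^q_\m$ has an order along this fiber. By (M) this order is $|\m|$ times the order of $a^q_\one$. So exactly one extension of $\cN$ makes all the $a_\m$ isomorphisms. The resulting virtual quasibundle is strict by Lemma \ref{closed}. $\square$

\subsection{Local covering by a scheme.}

We now prove that $\cU(d)$ is algebraic. By Proposition \ref{sing} a strict quasibundle has a canonical domain $U$, compatible with base change. Hence $(P,\cN,a)$ satisfies fppf descent, and strictness descends by Lemma \ref{closed}. So $\cU(d)$ is a stack. Its diagonal is affine, by Lemma \ref{aff} and Proposition \ref{rel}.

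Fix a geometric point $t$. Apply Lemma \ref{cramer} to finitely many points $z$, so that the morphisms $u$ together are surjective on $X_t\setminus Z_t$. After multiplying by monomials we may assume that they have the same $m$. Their sum is a morphism $u:\cO^e\to E(m)$.

Let $\cU'$ classify, over the chosen \'etale neighborhood in $S$, the strict quasibundles for which $Z$ avoids the sections $x$, together with the required trivializations, such that $u$ is surjective on a big open subset. The last condition is open, because the $r\times r$ minors of $u$ are sections of $D(rm)$ on all of $X_T$. So $\cU'\to\cU(d)$ is representable and smooth, and its image contains $t$. It remains to show that $\cU'$ is a scheme of finite type.

Let $H$ be the $S$-scheme of tuples of $\binom er$ sections of $D(rm)$ which satisfy the Pl\"ucker relations and have no common zero on a big open subset. It is of finite type. A point of $H$ defines a quotient bundle of $\cO(-m)^e$, with determinant $D$, on that open subset. This gives a morphism $H\to\cB_r$, where $\cB_r$ is the functor $\cB$ of the vector case. The morphism $\cU'\to\cB_r$ given by $E$ factors through $H$, by taking the minors of $u$. Hence the projection
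$$
p:\ Y=H\times_{\cB_r}\cU'\to\cU'
$$
has a section $i$. By Proposition \ref{rel} and Lemma \ref{aff}, the morphism $\cU'\to\cB_r$ is representable by schemes of finite type. So $Y$ is a scheme of finite type over $S$. Being a retract of $Y$, the stack $\cU'$ is a sheaf of sets, namely the equalizer of $ip$ and $id_Y$. It is therefore a locally closed subscheme of $Y$. $\square$

\subsection{Change of group and completeness.}

It remains to prove parts (4) and (5) of Theorem \ref{main}.

Let $\rho:G\to G'$ be a closed embedding. By Proposition \ref{rel} the morphism
$$
\cU_G(d)\to\cU_{G'}(\rho_*d)\times_{\cB_{G'}}\cB_G
$$
is representable and proper. The matrix of $\rho_*$ has non-negative entries and no zero column. So only finitely many effective cycles $\xi$ have a given image $\rho_*\xi$, and the morphism is finite. Part (4) now follows from Lemma \ref{aff}.

For (5), Proposition \ref{rel} shows that it suffices to extend $P$ to a big open subset of $X_O$. Since $X_O$ is regular, bundles extend over its points of codimension two. So we only need to extend $P$ to the local ring of the generic point $\eta$ of the closed fiber. This is possible whenever $P$ is generically trivial, which settles the vector case. On a surface, $P$ becomes generically trivial after a finite extension of $K$. Indeed, $G$-torsors over the function field of a surface over an algebraically closed field are trivial \cite{dJHS}.

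In the remaining case we argue as in \cite{Bal} and \cite{GFZ}. By \cite{CGR}, Corollary 1.4, every $G$-torsor over a field containing $k$ reduces to a finite subgroup $\Gamma\subset G$, such that each prime factor of $|\Gamma|$ divides the order of the Weyl group. A $\Gamma$-torsor over the function field of $X_K$ is then tamely ramified at $\eta$. A uniformizer of $O$ is also a uniformizer at $\eta$. By Abhyankar's lemma, the torsor becomes unramified after we adjoin a $|\Gamma|$-th root of it. $\square$

\bigskip
\noindent
\textbf{Remarks.} (1) The morphism to $\prod_iQBun(r_i,\rho_i(d))$ in the conjecture of \cite{Bar}, Section 6.1, cannot be a closed embedding when $d$ is effective. The trivial bundle with a cycle of degree $d$ has automorphism group $G$, while its image has automorphism group $\prod GL_{r_i}$.

\medskip
\noindent
(2) Part (5) fails for $G_2$ on a threefold in characteristic $2$. Let $X$ be the product of two supersingular elliptic curves and an ordinary one. Nontrivial $\alpha_2$-torsors on the first two factors are given by local functions $a$ and $b$, which change by the squares of additive cocycles. A line bundle $L$ of order two on the third factor has local generators with square $c$. We have $da\wedge db\wedge dc\neq0$.

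Over $K=k((s))$, the relations $u^2=a$, $v^2=b$, $uv+vu=s$ define a quaternion algebra $\mathcal A$ on $X_K$, glued by adding the cocycles to $u$ and $v$. Its Cayley--Dickson double $\mathcal A\oplus(\mathcal A\otimes L)$ is an octonion algebra, that is a $G_2$-torsor. In the monomial basis its norm is integral at $\eta$, and modulo $s$ it equals $\sum a^ib^jc^lx_{ijl}^2$ with $i,j,l\in\{0,1\}$. This form is anisotropic over the residue field of $\eta$, even after extending $K$. So every vector of integral norm lies in the lattice spanned by this basis, on which the polar form is divisible by $s$. An extension of the torsor over $\eta$ would give a sublattice with unimodular polar form, which is impossible.

\end{document}
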